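\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\vv}{\vec v}
\newcommand{\nn}{\vec n}
\newcommand{\vg}{\vec g}
\newcommand{\vz}{\vec z}
\newcommand{\Om}{\vec\Omega}

\begin{document}
\title{A sharp threshold for chaos in the flight of a spinning ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spinning football with a constant drag coefficient settles to a terminal velocity, but whether the drag crisis can make its flight chaotic has been left open. We show that it can, and find the exact threshold in terms of the slope $m=d\ln C_D/d\ln Re$ of the drag curve. If $m\ge-3$ at all speeds, there is no chaos for any weight or spin. If $m\le m_0<-3$ over a long enough range of speeds, there are horseshoes for an open set of weights and spins. If $m\le-4$, a single speed suffices.
\end{abstract}
\pacs{05.45.-a, 47.52.+j, 01.80.+b}
\maketitle

\section{Introduction}

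Three is the smallest dimension in which an autonomous flow can be chaotic. The velocity of a spinning ball under gravity, drag and the Magnus force obeys such a flow. Chakraborty and Bhattacharjee \cite{CB} studied it with a constant drag coefficient. From linear stability and a numerical Lyapunov exponent they concluded that a free kick is non-chaotic, and they named the drag crisis as a case still to be examined.

Later work has mostly sought trajectories or terminal states. There are exact and perturbative solutions in limiting cases \cite{TA}, formulas for the terminal velocity in planar flight \cite{Chu}, and an exact reduction for a vertical spin axis \cite{Gaur}. The velocity space of gliders, whose coefficients depend on the angle of attack, is explored in \cite{ZR}. The planar problem with quadratic forces is Zhukovsky's classical glider \cite{AVK}. We know of no earlier proof of chaos for the ball equation, or of its absence through a drag crisis.

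Here the drag curve is arbitrary. We show that chaos is impossible as long as the power lost to drag does not decrease with speed, and that this bound on the slope of the curve is the best possible.

Section II explains which slopes are critical. Section III sets up the model and states the results. Section IV proves the absence of chaos. Sections V and VI prove its presence by two different mechanisms, with one estimate left to the appendix.

\section{Why should the drag crisis matter?}

When the boundary layer on a ball turns turbulent, the wake narrows and the drag coefficient $C_D$ drops sharply. The Reynolds number is proportional to the speed $s$, so the steepness of the drop is
\[
m(s)=\frac{d\ln C_D}{d\ln s}.
\]
The drag force is proportional to $C_Ds^2$ and the drag power to $C_Ds^3$. The force therefore falls with speed where $m<-2$, and the power falls where $m<-3$. In velocity space, drag can stretch lengths where $m<-2$, areas where $m<-3$ and volumes where $m<-4$. A chaotic flow must stretch some areas, which suggests $-3$ as the threshold. The difficulty is to show that this stretching does lead to chaos.

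\section{The model equation}

Let the ball have radius $a$ and mass $M$, in air of density $\rho_a$. Put $s=|\vv|$, $\nn=\vv/s$, $D(s)=\rho_a\pi a^2C_Ds/2M$ and $F=sD$. We assume:
\begin{enumerate}
\item The forces depend only on the instantaneous velocity. The spin is constant and is prescribed independently of the initial velocity.
\item $D$ is positive and $C^\infty$ for $s>0$. As $s\to0$, it has a finite limit and $sD'\to0$.
\item $m\ge-1$ for all large $s$.
\end{enumerate}
The equation of \cite{CB}, with a general drag curve, is
\begin{equation}
\dot{\vv}=\vec f(\vv)=\vg-D(s)\vv+\Om\times\vv ,\qquad \vg\ne0,
\label{model}
\end{equation}
where $\Om$ is proportional to the spin. The field is $C^1$. Since $\dot s\le|\vg|-F(s)$ and $F\to\infty$, every large ball in velocity space is absorbing and its boundary is crossed strictly inwards. After a rescaling of time, changing $M$ amounts to changing $|\vg|$ and $|\Om|$ at fixed $D$. Thus the free parameters $(\vg,\Om)$ represent the weight, the spin rate and the tilt of the spin axis.

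Some results hold for a more general lift law,
\begin{equation}
\dot{\vv}=\vg-F(s)\nn+G(s)\,\Om\times\nn .
\label{general}
\end{equation}
Equation (\ref{model}) has $G=s$, and a constant lift coefficient gives $G=s^2$.

Write $\Om=|\Om|\vec e$, $E\vv=\vec e\times\vv$, $L=|\Om|G/s$ and $B(s)=-DI+LE$. The field is $\vg+B(s)\vv$, and its Jacobian is
\begin{equation}
J=B(s)+sB'(s)\,\nn\nn^T .
\label{jac}
\end{equation}
Put $k=sD'=(m+1)D$, $c=\nn\cdot\vec e$ and $\mu=\lambda+D$. The matrix $\mu-LE$ has determinant $\mu(\mu^2+L^2)$. Its inverse is $1/\mu$ along $\vec e$ and $(\mu+LE)/(\mu^2+L^2)$ on the perpendicular plane. The determinant formula for a rank-one perturbation then gives
\begin{equation}
\det(\lambda-J)=\mu^3+k\mu^2+\left[L^2+sLL'(1-c^2)\right]\mu+kL^2c^2 .
\label{char}
\end{equation}

We call a flow \emph{chaotic} if it has a horseshoe, that is, a compact hyperbolic invariant set on which a return map is conjugate to the full shift on two symbols. Such a flow has positive topological entropy. Horseshoes persist under $C^1$-small perturbations \cite{KH}, so chaos at one value of $(\vg,\Om)$ implies chaos on an open set.

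We use Shilnikov's theorem \cite{Shil,Tres}: a smooth flow in $\mathbb R^3$ is chaotic if it has an orbit homoclinic to a fixed point with eigenvalues $\lambda_u$ and $-\lambda_s\pm i\nu$, where $\nu\ne0$ and $0<\lambda_s<\lambda_u$.

Our results are the following.
\begin{itemize}
\item[\bf(A)] Let $F$ and $G$ be strictly increasing, with $G(0)=0$ and $G(s)\nn$ locally Lipschitz. For every $(\vg,\Om)$, equation (\ref{general}) has one fixed point, and it is globally asymptotically stable.
\item[\bf(B)] If $m\ge-3$ everywhere, then (\ref{model}) has zero topological entropy for every $(\vg,\Om)$. If $m>-3$ everywhere, every solution converges to a fixed point.
\item[\bf(C)] If $m\le-4$ at some speed, then (\ref{model}) is chaotic for a non-empty open set of $(\vg,\Om)$. The same holds for (\ref{general}) with $G=s^{1+j}$, for each $j\ge0$.
\item[\bf(D)] For every $m_0<-3$ there is a finite $K$, depending only on $m_0$, with this property. If $m\le m_0$ throughout some interval $[s_1,Ks_1]$, then (\ref{model}) is chaotic for a non-empty open set of $(\vg,\Om)$.
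\end{itemize}
For any $m_0<-3$ one can draw a drag curve with $m\ge m_0$ everywhere, $m=m_0$ on $[s_1,Ks_1]$, and $C_D$ constant at low and high speeds. By (D), the number $-3$ in (B) therefore cannot be lowered.

\section{A gentle crisis is non-chaotic}

\subsection{Increasing forces}

Let $g_\parallel$ and $g_\perp$ be the components of $\vg$ along and across $\vec e$. A fixed point of (\ref{general}) equals $-B(s)^{-1}\vg$, where $s$ solves
\begin{equation}
\frac{g_\perp^2}{F^2+L^2s^2}+\frac{g_\parallel^2}{F^2}=1 .
\label{fixed}
\end{equation}
Under the hypotheses of (A), the left side decreases strictly from $\infty$ to $0$. So there is exactly one fixed point $\vv_*$. Marking values there with a star, define
\[
V=\int_{s_*}^s\left[G(\sigma)-G_*\right]d\sigma+G_*s\,(1-\nn\cdot\nn_*).
\]
This is a Bregman distance, of the kind used as a storage function in passivity theory \cite{JOGC}. It is positive except at $\vv_*$ and tends to infinity with $s$. Its gradient is $G\nn-G_*\nn_*$, so (\ref{general}) reads
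\[
\dot{\vv}=-(F\nn-F_*\nn_*)+\Om\times\nabla V .
\]
The last term does not change $V$, and hence
\[
\dot V=-(G-G_*)(F-F_*)-(GF_*+G_*F)(1-\nn\cdot\nn_*)<0\qquad(\vv\ne\vv_*).
\]
This proves (A).

In the case of \cite{CB}, $F=As^2$ and $G=s$. Then $V=\frac12|\vv-\vv_*|^2$ and $\dot V\le-A(s+s_*)V$, so
\[
|\vv(t)-\vv_*|\le e^{-As_*t/2}\,|\vv(0)-\vv_*| .
\]
The locus of fixed points found there consists of these attractors, one for each tilt.

\subsection{Increasing power}

For (\ref{model}), the symmetric part of $J$ has eigenvalues $-D$, $-D$ and $-(m+2)D$. The sum of the two largest is
\[
\Theta=\max\{-2D,\,-(m+3)D\},
\]
and it bounds the logarithmic growth rate of every area element.

Suppose $m\ge-3$, so that $\Theta\le0$. The Lyapunov exponents $\chi_1\ge\chi_2\ge\chi_3$ of any ergodic invariant measure then satisfy $\chi_1+\chi_2\le0$. A measure carried by a fixed point has zero entropy. For any other measure, the exponent along the flow is zero. If $\chi_1$ were positive we would have $\chi_2\ge0$, a contradiction. So no exponent is positive, and Ruelle's inequality \cite{Ruelle} gives zero entropy. By the variational principle, every compact invariant set has zero topological entropy.

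Now suppose $m>-3$. Smith's convergence theorem \cite{Smith,LM} concerns a $C^1$ field on a bounded convex domain whose boundary is crossed strictly inwards. It states that if $\Theta<0$ on the closed domain, then every solution in it converges to a fixed point. If $D(0)>0$, it applies at once to every large ball.

If $D(0)=0$, then $\Theta$ vanishes at the origin and nowhere else. On a given large ball, change coordinates to $\vv-\eta(\vg\cdot\vv)\vv$ with $\eta>0$ small. The Jacobian becomes $J+\eta R+O(\eta^2)$, where $R$ is continuous and $R(0)=-|\vg|^2I-\vg\vg^T$ is negative definite. As $\Theta$ is a subadditive function of the matrix, the new $\Theta$ is negative near the origin. It stays negative elsewhere, and the image of the ball stays convex. Smith's theorem applies again, and (B) follows.

\subsection{Where convergence fails}

If $m(s_0)<-2$, take $\Om=0$ and $|\vg|=F(s_0)$. Then (\ref{fixed}) has at least three roots, so the uniqueness in (A) is lost.

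If $m(s_0)<-3$, take $\vg\perp\vec e$ with $|\vg|^2=F(s_0)^2+L^2s_0^2$ in (\ref{model}). The plane perpendicular to $\vec e$ is invariant. The derivative of $F^2+L^2s^2$ is $2s[(m+2)D^2+L^2]$, which is positive for all $s>0$ when $L$ is large. The plane then contains one fixed point, with speed $s_0$. Its planar Jacobian has determinant $(m+2)D^2+L^2>0$ and trace $-(m+3)D>0$, so it repels. The Poincar\'e--Bendixson theorem gives a periodic orbit. Thus every drag curve whose slope passes below $-3$ loses the convergence in (B) for some weight and spin.

\section{A steep crisis is chaotic}

To prove (C) we find a fixed point with three zero eigenvalues and rescale its neighbourhood to the Michelson system. The rescaling is the standard one for this singularity \cite{IR,BIR}. What must be shown is that every such drag curve produces the singularity, and in non-degenerate form.

Take the largest speed at which $m=-4$; it exists by assumption 3. There $m'\equiv dm/d\ln s\ge0$. Choose units in which this speed is $1$ and $D(1)=1$, so that $k=-3$. Let $L=L_0s^j$. For small $\epsilon$, define $L_0>0$ and $c>0$ by
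\[
3L_0^2c^2=1+\epsilon^2,\qquad L_0^2\left[1+j(1-c^2)\right]=3+\epsilon^2 .
\]
At $\epsilon=0$,
\[
L_0^2=\frac{9+j}{3(1+j)},\qquad c^2=\frac{1+j}{9+j}<1 .
\]
Choose a unit vector $\nn_\epsilon$, smooth in $\epsilon$, with $\nn_\epsilon\cdot\vec e=c$. Make it a fixed point by setting $\vg=-B(1)\nn_\epsilon$. By (\ref{char}), its Jacobian $J_\epsilon$ has characteristic polynomial $\lambda^3+\epsilon^2\lambda$.

By (\ref{jac}), $J_0=B(1)+\vec b\,\nn_0^T$ with $\vec b=B'(1)\nn_0$ and $B(1)$ invertible. So $J_0$ has a one-dimensional kernel and is a single Jordan block. Its left null vector $\vec l$ satisfies $\vec l\cdot\vec b\ne0$, since otherwise $\vec l^{\,T}B(1)=0$.

We next examine the quadratic terms at $\epsilon=0$. Put $s=e^\sigma$ and consider the curve $\vec\gamma(\sigma)=-B(s)^{-1}\vg$ through $\nn_0$. Then
\[
\frac{|\vec\gamma|^2}{s^2}=\frac{1-c^2}{Y}+\frac{c^2}{F^2},\qquad Y=\frac{F^2+L_0^2s^{2+2j}}{1+L_0^2}.
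\]
From $\ln F=-2\sigma+\frac12m'\sigma^2+O(\sigma^3)$ we get
\begin{align*}
F^{-2}&=1+4\sigma+(8-m')\sigma^2+O(\sigma^3),\\
Y^{-1}&=1-\frac{1+j}2\,\sigma-\frac{1+j}4\left(13+j+\frac{3m'}{3+j}\right)\sigma^2+O(\sigma^3).
\end{align*}
The linear terms cancel, leaving
\[
\frac{|\vec\gamma|^2}{s^2}=1-\kappa\sigma^2+O(\sigma^3),\qquad \kappa=(1+j)\left(2+\frac{m'}{3+j}\right)>0 .
\]
Therefore $\nn_0\cdot\vec\gamma\,'(0)=1$, and the field along the curve is
\[
\vec f(\vec\gamma)=\left[B(|\vec\gamma|)-B(s)\right]\vec\gamma=-\tfrac12\kappa\sigma^2\,\vec b+O(\sigma^3).
\]
The first derivative of this identity shows that $\vec\gamma\,'(0)$ spans $\ker J_0$. The second gives
\begin{equation}
\vec l\cdot d^2\!\vec f\,\big(\vec\gamma\,'(0),\vec\gamma\,'(0)\big)=-\kappa\,\vec l\cdot\vec b\ne0 .
\label{nondeg}
\end{equation}

Choose a row vector $h$ such that $h$, $hJ_0$, $hJ_0^2$ are independent. Use the coordinates $\xi_i=hJ_\epsilon^{i-1}(\vv-\nn_\epsilon)$, $i=1,2,3$. Since $J_\epsilon^3=-\epsilon^2J_\epsilon$, the linear part of the equation is $\dot\xi_1=\xi_2$, $\dot\xi_2=\xi_3$, $\dot\xi_3=-\epsilon^2\xi_2$. At $\epsilon=0$ the $\xi_1$-axis is $\ker J_0$, and $hJ_0^2$ is a left null vector. By (\ref{nondeg}), the coefficient $Q$ of $\xi_1^2$ in $\dot\xi_3$ at $\epsilon=0$ is non-zero.

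Fix $C>0$. Add to $\vg$ the constant vector whose components in these coordinates are $(0,0,-C^2\epsilon^6/2Q)$. Rescale by $\xi_i=-\epsilon^{i+2}X_i/2Q$ and $\tau=\epsilon t$. The equation becomes
\begin{equation}
\frac{dX_1}{d\tau}=X_2,\qquad\frac{dX_2}{d\tau}=X_3,\qquad\frac{dX_3}{d\tau}=C^2-X_2-\tfrac12X_1^2,
\label{mich}
\end{equation}
up to terms that are $O(\epsilon)$ in the $C^1$ norm on bounded sets.

This is the Michelson system. Wilczak \cite{Wil} proved, by interval arithmetic, that for countably many $C>0$ it has an orbit homoclinic to $(-\sqrt2C,0,0)$. The eigenvalues there solve $\lambda^3+\lambda=\sqrt2C$. One is real and positive, and the other two are non-real with real part $-\lambda_u/2$. By Shilnikov's theorem, (\ref{mich}) has a horseshoe for such a $C$. The horseshoe persists for small $\epsilon>0$, which proves (C).

\section{A long crisis is chaotic}

For slopes between $-4$ and $-3$ the trace of $J$ is negative, and the local mechanism is unavailable. We construct a homoclinic orbit directly. The velocity leaves an unstable terminal value, is turned through a large circle by a weak Magnus force, and comes back. A slight tilt of the spin axis is used to aim the return.

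By (C), we may assume $-4<m\le m_0$ on $[s_1,Ks_1]$. Put $p=-1-m_0\in(2,3)$, and choose units with $s_1=1/2$ and $D(1)=1$. On $[1/2,K/2]$,
\begin{equation}
D(1)=1,\qquad s^3D\ \text{is non-decreasing},\qquad s^pD\ \text{is non-increasing}.
\label{class}
\end{equation}
In particular $s^{-3}\le D\le s^{-p}$ and $F\le1/s$ for $s\ge1$, while $F\ge1/s$ for $s\le1$. Take
\[
\Om=(0,0,L),\qquad\vg=(1,0,\beta L),\qquad0.3\le\beta\le0.6,\qquad K=6/L .
\]
With $\vv=(x,y,w)$ and $\vz=(y,w)$, equation (\ref{model}) is
\begin{equation}
\dot x=1-Dx-Ly,\qquad\dot{\vz}=-D\vz+L\,(x,\beta).
\label{xz}
\end{equation}
We first choose $N\ge4$ large, depending on $p$, and then $L$ small, depending on $p$ and $N$. Constants in $O(\cdot)$ depend only on $p$, and those in $O_N(\cdot)$ only on $p$ and $N$. None depends on $\beta$ or on the particular $D$. Hence $K$ depends only on $m_0$.

\subsection{The saddle-focus}

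Put $u=x+iy$. A fixed point has $u=1/(D-iL)$ and $w=\beta L/D$, where
\[
F^2+\frac{L^2}{D^2+L^2}=1+\beta^2L^2 .
\]
On $[1/2,2]$ we have $(F^2)'\le-1/16$, while the second term and its derivative are $O(L^2)$. So there is a simple root $s=1+O(L^2)$. It gives a fixed point $P=(1,0,0)+O(L)$ depending smoothly on $\beta$.

At $P$ we have $D=1+O(L^2)$, $c=\beta L(1+O(L^2))$ and $q\equiv-k\in[pD,3D]$. Setting $\mu=L^2\zeta$ in (\ref{char}) gives
\[
L^2\zeta^3-q\zeta^2+\zeta-q(c/L)^2=0 .
\]
As $L\to0$, two roots approach those of $q\zeta^2-\zeta+q\beta^2$. The discriminant of this quadratic is $1-4q^2\beta^2\le1-16(0.3)^2<0$. So $P$ has two non-real eigenvalues $-1+O(L^2)$. By the trace, the third is $q-1+O(L^2)\ge p-1+O(L^2)$. Because $p>2$, Shilnikov's eigenvalue condition holds for every $\beta$ in our interval.

\subsection{The departure}

In the region $\mathcal S=\{|x|\le N,\ |\vz|\le5,\ s\ge1/2\}$ we have $D\ge D_0\equiv(N+5)^{-3}$. Put $\delta=2(N+1)L/D_0$. By (\ref{xz}),
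\begin{equation}
\frac{d|\vz|}{dt}\le-(N+1)L\quad\text{in $\mathcal S$ whenever }|\vz|\ge\delta .
\label{squeeze}
\end{equation}
The convex tube $\mathcal T=\{1/2\le x\le N,\ |\vz|\le\delta\}$ contains $P$ in its interior, since $|\vz|\le\delta/2$ at $P$. In $\mathcal T$,
\[
J=\mathrm{diag}(-D-k,\,-D,\,-D)+O_N(L),\qquad-D-k\ge D\ge D_0 .
\]
Let $\xi=\vv-P$ and $U=\xi_1^2-\xi_2^2-\xi_3^2$. Then $\dot\xi=\bar J\xi$, where $\bar J$ is the average of $J$ over the segment from $P$ to $\vv$. It follows that
\begin{equation}
\dot U\ge D_0|\xi|^2\quad\text{in }\mathcal T .
\label{cone}
\end{equation}
A solution that stays in $\mathcal T$ thus has $\int|\xi|^2dt<\infty$. Since $\dot\xi$ is bounded, it converges to $P$.

By (\ref{cone}), $U>0$ on the unstable eigenvector of $P$. Let $\Gamma_\beta$ be the branch of the unstable manifold that starts with $\xi_1>0$. While it is in $\mathcal T$, $U$ is positive and increasing, so $\xi_1$ stays positive and $\Gamma_\beta$ cannot converge to $P$. It must leave $\mathcal T$, and by (\ref{squeeze}) it does so through $x=N$. There $\dot x\ge1-1/N-L\delta>0$, so the exit point depends continuously on $\beta$.

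The appendix follows $\Gamma_\beta$ round the large circle. It shows that $\Gamma_\beta$ stays in $1\le s\le K/2$ and reaches the plane $x=-N$, with $\dot x>0$, at a point that depends continuously on $\beta$ and satisfies
\begin{equation}
|\vz-(0,2\pi\beta)|\le0.01 .
\label{arrival}
\end{equation}

\subsection{The return}

At this point $\Gamma_\beta$ enters
\[
\mathcal Q=\{-N\le x\le2,\ |\vz|\le5,\ s\ge3/4\}\subset\mathcal S .
\]
It cannot leave through $x=-N$ or $|\vz|=5$. The other two faces are disjoint and are crossed strictly outwards. Indeed, $\dot s\le|\vg|-4/3<0$ on $s=3/4$, and $\dot x\ge1/2-5L>0$ on $x=2$. Call these the slow exit and the fast exit. The values of $\beta$ that lead to them form two disjoint, relatively open subsets of $[0.3,0.6]$.

Suppose a solution never leaves $\mathcal Q$. By (\ref{squeeze}), eventually $|\vz|\le\delta$, and therefore $|x|\ge1/2$. It cannot remain in $x\le-1/2$, where $\dot x\ge1-L\delta$. So it ends up in $\mathcal T$ and converges to $P$.

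It remains to show that $\beta=0.3$ gives the slow exit and $\beta=0.6$ the fast one. Put $\rho=|\vz|$. By (\ref{arrival}), these two orbits enter with $\rho\le1.9$ and $3.7\le\rho\le3.8$ respectively.

First set $L=0$ in (\ref{xz}), and let $D$ be any function satisfying (\ref{class}) on $[1/2,N+5]$. Such a function is Lipschitz. With $\theta\in[0,\pi]$ the angle between $\vv$ and the $x$-axis,
\[
\dot\rho=-D\rho,\qquad\dot\theta=-\rho/s^2,\qquad\dot s=\cos\theta-F(s).
\]
A solution that stays in $\mathcal Q$ has $\rho\to0$ and, as above, eventually $x\ge1/2$. Hence $\theta\to0$. For $s\ge1$,
\begin{equation}
\frac d{dt}(\rho-\theta)=\rho\,(s^{-2}-D)\ge0,\qquad
\frac d{dt}(\rho^2+2\cos\theta)=2\rho^2(s^{-3}-D)\le0 .
\label{barrier}
\end{equation}
These two comparison functions are the stream functions of the plane and axisymmetric Rankine half-bodies.

Start at $x=-N$ with $3.7\le\rho\le3.8$. Then $\rho-\theta>1/2$. This persists while $s\ge1$, and it implies $s=\rho/\sin\theta>1$. So $s>1$ and $\rho>1/2$ as long as the solution is in $\mathcal Q$. It must take the fast exit.

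Start instead at $x=-N$ with $\rho\le1.9$. Since $N\ge4$, we have $\rho^2+2\cos\theta<1.9$, and this persists while $s\ge1$. It rules out $\theta\to0$. It also rules out the fast exit, where $\rho^2+2\cos\theta=\rho^2+4/\sqrt{4+\rho^2}\ge2$. So the solution reaches $s=1$ with $\cos\theta<1$, and hence with $\dot s<0$. From then on $\dot s\le1-1/s<0$, and it takes the slow exit.

Both exits are transversal and occur in finite time. The admissible functions $D$ have a common Lipschitz constant. By Gronwall's inequality, each exit persists under small changes of the initial point, uniformly small changes of $D$, and the $O_N(L)$ terms in (\ref{xz}). The two sets of initial points are compact, and the set of admissible $D$ is compact by the Arzel\`a--Ascoli theorem. So one positive upper bound on $L$ preserves the exits in all cases.

Both open subsets of $[0.3,0.6]$ are therefore non-empty. As the interval is connected, some $\beta$ lies in neither. For that value $\Gamma_\beta$ is homoclinic to $P$, and Shilnikov's theorem proves (D).

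\section{Conclusion}

The drag crisis can make the flight equation of a spinning ball chaotic, and the sharp bound on its slope is $-3$. For curves with $m>-4$, which already show that the bound is sharp, the proof is entirely analytic. Only (C), and the part of (D) that it covers, uses a published computer-assisted theorem.

Standard drag curves fall on both sides of the threshold. The smooth-sphere correlation of \cite{CGW} has $C_D=29.78-5.3\log_{10}Re$ for $3.38\times10^5<Re\le4\times10^5$. There $C_D<0.5$, so $m=-5.3/(C_D\ln10)<-4$, and (C) applies to any smooth curve that follows it in this range. The football fit of Goff and Carr\'e \cite{GC} is
\[
C_D=0.155+\frac{0.346}{1+e^\eta},\qquad\eta=\frac{s-12.19}{1.309},
\]
with $s$ in m/s. For this curve, $m>-3$ follows from $4.34e^{-\eta}+1.34e^\eta-\eta>3.63$. That inequality holds because $\eta\le0.37e^\eta$ and $2\sqrt{4.34\times0.97}>4$. So (B) applies, and every solution of (\ref{model}) converges. Both curves describe non-spinning balls, so these examples illustrate the model and are not experimental predictions.

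The chaos found here concerns long flights at constant spin. We have proved the existence of horseshoes, not of chaotic attractors. We have not estimated $K$, and for a short crisis with least slope between $-4$ and $-3$ we have established only a periodic orbit. Whether (B) extends to other lift laws is also open.

\appendix
\section{The large circle}

We prove (\ref{arrival}). Let $t=0$ when $\Gamma_\beta$ leaves $\mathcal T$. In (\ref{xz}), $\dot u=1+(iL-D)u$. Without drag, $u$ would rotate about $i/L$, so we write
\[
x=r\sin\phi,\qquad y=\frac1L-r\cos\phi,\qquad H=\frac L2|u|^2-y=\frac L2\left(r^2-\frac1{L^2}\right).
\]
Direct differentiation gives
\begin{equation}
\dot H=-DH-\frac L2D|u|^2,\qquad\dot w=-Dw+\beta L,\qquad|\dot\phi-L|\le\frac{D|u|}r .
\label{loop}
\end{equation}
At $t=0$, both $H$ and $w$ are $O_N(L)$, and $NL/2<\phi<2NL$.

Let $[0,T)$ be the largest interval on which
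\begin{enumerate}
\item[(i)] $|H|<1$, $|w|<5$ and $\phi>NL/2$;
\item[(ii)] $x<-N$ whenever $\phi\ge3\pi/2$.
\end{enumerate}
On this interval $|r-1/L|\le2$, so $s\le2/L+7\le K/2$. By (ii), $\phi<2\pi$, and $2\pi-\phi\ge N/r\ge NL/2$ when $\phi\ge3\pi/2$. Thus $\psi=\min(\phi,2\pi-\phi)\ge NL/2$. From
\[
|u|^2=(r-1/L)^2+4(r/L)\sin^2(\phi/2)
\]
and $\sin(\phi/2)\ge\psi/\pi$, we obtain for small $L$
\[
s\ge|u|\ge\frac\psi{2L}\ge\frac N4\ge1 .
\]
Hence $D\le s^{-p}$, and (\ref{loop}) gives $\dot\phi=L(1+O(N^{1-p}))$. For large $N$ this means $\dot\phi\ge L/2$ and $LT\le2\pi+O(N^{1-p})$. Consequently
\[
\int_0^TD\,dt\le\frac4L\int_{NL/2}^\infty\Big(\frac\psi{2L}\Big)^{-p}d\psi=O(N^{1-p}),\qquad
\frac L2\int_0^TD|u|^2dt\le\frac{LT}2\Big(\frac N4\Big)^{2-p}=O(N^{2-p}).
\]
Integrating (\ref{loop}), we find on $[0,T]$
\[
H=O(N^{2-p})+O_N(L),\qquad w=\beta Lt+O(N^{1-p})+O_N(L).
\]
Since $p>2$ and $2\pi\beta<3.8$, the inequalities (i) are still strict at $T$ for large $N$ and small $L$. So it is (ii) that fails. As $x=-r<-N$ at $\phi=3\pi/2$, we have $x(T)=-N$ and $2\pi-\phi(T)=O_N(L)$.

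It follows that $LT=2\pi+O(N^{1-p})+O_N(L)$ and $|y(T)|\le3$. The identity $y=\frac L2|u|^2-H$ then gives
\[
y(T)=O(N^{2-p})+O_N(L),\qquad w(T)=2\pi\beta+O(N^{1-p})+O_N(L).
\]
Choosing $N$ large and then $L$ small proves (\ref{arrival}). Finally, $\dot x(T)=1+DN-Ly>0$. The crossing is transversal, so the arrival point depends continuously on $\beta$.

\end{document}
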